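\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}

\title[Homeomorphism groups of Hilbert cube manifolds]{Coarse geometry of homeomorphism groups of Hilbert cube manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which compact connected Hilbert cube manifolds have a coarsely bounded homeomorphism group: the Hilbert cube is the only one. For every other such manifold $X$, simply connected or not, the group $\Homeo_0(X)$ has a well-defined quasi-isometry type and is \emph{universal}: every locally bounded Polish group is isomorphic to a closed, coarsely embedded subgroup of it.

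This geometry comes from the homology of the loop space of $X$, which we use to produce an undistorted flow. In the simply connected case, the same method gives a lower bound for the mean dimension of a homeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

The homeomorphism group of a compact manifold $M$ is far from locally compact, but it still has a canonical large-scale geometry. Mann and Rosendal \cite{MR} showed that its identity component $\Homeo_0(M)$ has a well-defined quasi-isometry type. They also showed that it contains a coarse copy of every separable metric space if $\dim M\geq 2$ and $\pi_1(M)$ has an element of infinite order. At the other extreme, the homeomorphism groups of spheres and of the Hilbert cube are bounded \cite{Ros09}; see also \cite{CF}.

A basic problem is to decide which manifolds have bounded homeomorphism groups. The known sources of unboundedness are displacement in the universal cover and, for surfaces, quasimorphisms \cite{BHW,Boke}. The first sees nothing when the fundamental group is finite, and Rosendal's recent survey \cite{Ros26} records this case as open. Here we solve the problem for compact manifolds modeled on the Hilbert cube. The answer is not governed by the fundamental group: every failure of contractibility is visible at large scale. We use the following framework.

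\begin{definition}
A subset of a Polish group $G$ is \emph{coarsely bounded}, or \emph{CB}, if it has finite diameter for all continuous left-invariant pseudometrics on $G$. The group is \emph{locally CB} if the identity has a CB neighborhood, and \emph{CB generated} if some such neighborhood generates it.
\end{definition}

\begin{theorem}[Rosendal \cite{Ros21}]\label{thm:ros}
Let $G$ be a Polish group.
\begin{enumerate}
\item A set $A\subset G$ is CB if and only if, for each identity neighborhood $V$, we have $A\subset (FV)^k$ for some finite $F\subset G$ and some $k$.
\item If $G$ is locally CB, it has a compatible left-invariant metric whose bounded sets are exactly the CB sets.
\item If $G$ is generated by a symmetric, open, CB identity neighborhood $V$, then the word metric $|\cdot|_V$ is independent of $V$ up to quasi-isometry, and the metric in (2) can be chosen quasi-isometric to it.
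\end{enumerate}
\end{theorem}

\subsection{Main results}
Throughout, $Q=[0,1]^{\N}$ is the Hilbert cube, and $X$ is a compact, connected \emph{$Q$-manifold}, that is, a compact connected metric space locally homeomorphic to $Q$. The group $\Homeo(X)$ has the uniform topology.

\subsection*{Summary}
We show that $\Homeo_0(X)$ always has a quasi-isometry type (Theorem \ref{thm:local}), that this type is trivial only for $X\cong Q$ (Theorem \ref{thm:class}), and that in all other cases the group is universal (Theorem \ref{thm:univ}).

\subsection*{Hilbert cube manifolds}
We use these classical facts; see \cite{Chapman}. By Chapman's triangulation theorem, $X\cong K\times Q$ for a finite simplicial complex $K$, and $X\cong Q$ exactly when $K$ is contractible. By a theorem of West, simple homotopy equivalent finite complexes have homeomorphic products with $Q$. By Keller's theorem, $Q$ is homogeneous, and every infinite-dimensional compact convex subset of $\ell^2$ is homeomorphic to $Q$. Finally, $\Homeo(Q)$ is path connected \cite{Wong}.

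\begin{theorem}[\textbf{Existence of a geometry}]\label{thm:local}
The group $\Homeo(X)$ is locally CB, and $\Homeo_0(X)$ is an open, CB generated subgroup.
\end{theorem}

\begin{theorem}[\textbf{Classification of CB homeomorphism groups}]\label{thm:class}
The following are equivalent: $\Homeo(X)$ is CB; $\Homeo_0(X)$ is CB; $X$ is homeomorphic to $Q$.
\end{theorem}

\begin{theorem}[\textbf{Universality}]\label{thm:univ}
Suppose $X\not\cong Q$. Every locally CB Polish group $G$ is isomorphic, as a topological group, to a closed and coarsely embedded subgroup of $\Homeo_0(X)$. If $G$ is CB generated, the embedding can be taken to be quasi-isometric.
\end{theorem}

This is a large-scale counterpart of Uspenskij's theorem that $\Homeo(Q)$ contains every Polish group \cite{Usp}. It applies to finitely generated groups, to separable Banach spaces, and to $\Homeo_0(M)$ for any compact manifold $M$. Taking $G=C([0,1])$ shows that $\Homeo_0(X)$ contains a quasi-isometric copy of every separable metric space. By \cite{Kalton}, it therefore embeds coarsely in no reflexive Banach space.

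\subsection*{Special case: $X=S^2\times Q$}
We know of no earlier example of a simply connected compact manifold, of finite or infinite dimension, for which $\Homeo_0$ is unbounded. In this example the mechanism is easy to describe. A point of $Q$ has room to encode an entire Lipschitz path, and there is a flow that drives the $S^2$ coordinate along the encoded path. Loops of duration $T$ carry homology classes of $\Omega S^2$ of degree proportional to $T$. If the time-$T$ map were a product of $k$ small homeomorphisms, these classes would also be carried by broken lines with $O(k)$ corners, which form a complex of dimension $O(k)$. So $k$ grows linearly with $T$.

\subsection*{Key tool: width}
To a map $p\colon X\to K$ we associate a length function $\ell_p$ on $\Homeo_0(X)$. Roughly, $\ell_p(f)$ is the number of small steps needed to homotope $p$ to $p\circ f$ (Definition \ref{def:width}).

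\begin{theorem}\label{thm:flow}
If $X\not\cong Q$, there are a map $p\colon X\to K$, a continuous flow $(\Phi^t)$ on $X$, and $c>0$ such that $\ell_p(\Phi^t)\geq c|t|$ for all $t\in\R$.
\end{theorem}

In particular, $\Phi^1$ is undistorted in every finitely generated subgroup of $\Homeo_0(X)$ containing it. By contrast, every orientation-preserving homeomorphism of a sphere is distorted \cite{CF}. Our last result shows that, in the simply connected case, linear growth of $\ell_p$ requires infinite-dimensional dynamics.

\begin{theorem}\label{thm:mdim}
If $K$ is simply connected, there is a constant $C=C(K)$ such that, for every $p\colon X\to K$ and $f\in\Homeo_0(X)$,
\[
\lim_{k\to\infty}\frac{\ell_p(f^k)}{k}\leq C\,\mdim(f).
\]
\end{theorem}

Widths of homotopies, and their relation to loop spaces, were studied by Calder and Siegel \cite{CS78,CS80}. They proved that widths are bounded when the target has finite fundamental group and the domain has bounded dimension. For this reason our method does not address the finite-dimensional problem in \cite{Ros26}. The linear estimate we need for families of loops is due to Gromov \cite{Gromov}.

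\subsection*{Outline}
\begin{itemize}
\item Section \ref{sec:width} defines $\ell_p$ and proves a version of Gromov's estimate.
\item Section \ref{sec:flow} constructs the flow of Theorem \ref{thm:flow}.
\item Section \ref{sec:local} proves Theorem \ref{thm:local}.
\item Section \ref{sec:class} deduces Theorems \ref{thm:class} and \ref{thm:univ}.
\item Section \ref{sec:mdim} proves Theorem \ref{thm:mdim} and states what remains open.
\end{itemize}

\section{The width of a homeomorphism}\label{sec:width}

\paragraph{Complexes: conventions.}
All maps are continuous. Let $K$ be a finite connected simplicial complex with vertex set $S$ and base vertex $*$. We realize $K$ in Euclidean space $\R^S$, with the standard basis vectors as vertices. The \emph{carrier} of $x\in K$ is the smallest simplex containing it, which is spanned by the vertices $s$ with $x_s>0$. We write $\Omega K$ for the space of loops based at $*$, identifying loops defined on different intervals by linear rescaling.

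Put $\eta=1/(2|S|)$. Define $\rho\colon K\to K$ by replacing each coordinate $x_s$ with $\max(x_s-\eta,0)$ and rescaling so that the sum is $1$. Then $\rho$ fixes the vertices, and
\begin{equation}\label{eq:rho}
|x-y|<\eta\quad\Longrightarrow\quad \rho(y)\text{ lies in the carrier of }x.
\end{equation}

Let $Z_k\subset K^{k+1}$ be the set of \emph{chains} $z=(x_0,\dots,x_k)$ in which any two consecutive points lie in a common simplex. This is a subcomplex for the product cell structure. Joining consecutive points by segments gives a path $\beta(z)\colon[0,k]\to K$, which depends continuously on $z$. The subcomplex $Z_k^*$ of chains with $x_0=x_k=*$ has dimension at most $k\dim K$, and $\beta$ maps it to $\Omega K$.

\begin{definition}\label{def:width}
Let $Y$ be a compact metric space. For maps $u,v\colon Y\to K$, let $D(u,v)\in\{0,1,\dots,\infty\}$ be the least $k$ for which there is a map $g=(g_0,\dots,g_k)\colon Y\to Z_k$ with $g_0=u$ and $g_k=v$. Given $p\colon X\to K$, the \emph{width} of $f\in\Homeo_0(X)$ is
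\[
\ell_p(f)=D(p,p\circ f).
\]
\end{definition}

The function $D$ is symmetric and satisfies the triangle inequality. It does not increase when $u$ and $v$ are precomposed with the same map. If $\sup|u-v|<\eta$, the chain $(u,\rho v,v)$ shows that $D(u,v)\leq2$. Hence $D$ is finite on homotopic pairs. Moreover, if $(u_t)_{t\in[0,T]}$ is a homotopy whose tracks $t\mapsto u_t(y)$ are $\Lambda$-Lipschitz, then
\begin{equation}\label{eq:lip}
D(u_0,u_T)\leq 2(\Lambda T/\eta+1).
\end{equation}

\begin{lemma}\label{lem:length}
The function $\ell_p$ is finite, symmetric and subadditive on $\Homeo_0(X)$, and it is bounded on every CB subset of this group.
\end{lemma}

\begin{proof}
Invariance of $D$ under precomposition with homeomorphisms gives $\ell_p(f^{-1})=\ell_p(f)$ and
\[
\ell_p(fg)\leq D(p,pg)+D(pg,pfg)=\ell_p(g)+\ell_p(f).
\]
We have $\ell_p\leq2$ on an identity neighborhood. This neighborhood generates the connected group $\Homeo_0(X)$, so $\ell_p$ is finite. The last assertion follows from Theorem \ref{thm:ros}(1).
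\end{proof}

\paragraph{Shortening families of paths.}
The next lemma is essentially Gromov's \cite{Gromov}. We include a proof, since we need it in this form.

\begin{lemma}\label{lem:gromov}
Suppose $K$ is simply connected. There is a constant $C$ such that the following hold for every finite complex $P$ of dimension $d$.
\begin{enumerate}
\item If $d\geq1$, every map $F\colon P\to\Omega K$ is homotopic to a family of $1$-Lipschitz loops $[0,Cd]\to K$.
\item For every $m$ and every map $g\colon P\to Z_m$, we have $D(g_0,g_m)\leq C(d+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be a regular neighborhood in $K$ of the $1$-skeleton. The inclusion of $R$ is null-homotopic relative to $*$. By homotopy extension and relative simplicial approximation, there is a piecewise linear map $h\colon K\to K$, homotopic to the identity relative to $*$, with $h(R)=*$. Choose $\Lambda$ so that $h\circ\beta(z)$ is $\Lambda$-Lipschitz for every chain $z$. Choose $\delta>0$ so that a segment in a simplex lies in $R$ whenever both of its endpoints are within $\delta$ of vertices.

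Put $\theta(x)=\min(1,\dist(x,S)/\delta)$. For $z=(x_0,\dots,x_m)\in Z_m$, set
\[
\tau_i=\max\big(\theta(x_{i-1}),\theta(x_i)\big),\qquad 1\leq i\leq m.
\]
If $\tau_i<1$, then $h$ is constant on the $i$th segment of $\beta(z)$. If $z$ lies in the $d$-skeleton of $Z_m$, at most $d$ of its coordinates are not vertices, so $\sum\tau_i\leq2d$. For such $z$, define $\gamma(z)\colon[0,2d]\to K$ by following $h\circ\beta(z)$, spending time $\tau_i$ on the $i$th segment, and then standing still. Only constant segments have been sped up. Thus $\gamma(z)$ is a $\Lambda$-Lipschitz path from $h(x_0)$ to $h(x_m)$ that depends continuously on $z$. For $d\geq 1$, interpolating the durations linearly gives a homotopy from $h\circ\beta$ to $\gamma$ relative to endpoints.

To prove (1), parametrize the loops $F(y)$ by $[0,m]$, with $m$ so large that each has image of diameter less than $\eta$ on every interval $[i-1,i]$. By \eqref{eq:rho}, the loop $\rho\circ F(y)$ maps each such interval into a single simplex. So its values at the integers define a map $g\colon P\to Z_m^*$, and straight-line homotopies give $F\simeq\rho\circ F\simeq\beta\circ g$. Homotope $g$ within $Z_m^*$ to a map $g'$ into the $d$-skeleton. Then $F\simeq h\circ\beta\circ g'\simeq\gamma\circ g'$, and rescaling time gives (1).

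To prove (2), push $g$ off the cells of dimension greater than $d$, one at a time, as in the usual proof of cellular approximation. Each point stays in every closed cell that contains it. We obtain a map $g'$ into the $d$-skeleton with $g_i'(y)$ in the carrier of $g_i(y)$, so that $D(g_i,g_i')\leq1$. Also $D(g_i',hg_i')\leq D(\id_K,h)<\infty$. Applying \eqref{eq:lip} to $\gamma\circ g'$ gives
\[
D(g_0,g_m)\leq 2+2D(\id_K,h)+2(2d\Lambda/\eta+1).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:flow}}\label{sec:flow}

Write $X\cong K\times Q$, where $K$ is not contractible. We first build a flow whose orbits trace out all Lipschitz paths in $K$. It is an example of a \emph{control flow} in the sense of \cite{CK}.

\paragraph{Construction of the flow.}
Let $N$ be a regular neighborhood of $K$ in $\R^S$, and let $r\colon N\to K$ be a retraction. Let $U$ be the space of $1$-Lipschitz maps $w\colon\R\to\R^S$ with $w(0)=0$, with the topology of locally uniform convergence. It is compact, convex and infinite-dimensional, and weighted evaluation at the rationals embeds it affinely in $\ell^2$. Hence $U\cong Q$. Since $N$ collapses to $K$, we may identify
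\[
X=N\times U,\qquad\text{and we set}\qquad p(x,w)=r(x).
\]

Fix a Lipschitz function $\chi\colon\R^S\to[0,1]$ that equals $1$ on $K$ and vanishes outside the interior of $N$. For $(x,w)\in X$, the equation
\begin{equation}\label{eq:ode}
\xi(t)=x+\int_0^t\chi(\xi(s))\,w'(s)\,ds
\end{equation}
has a unique solution $\xi=\xi_{x,w}$, defined on all of $\R$. The zeros of $\chi$ are stationary, so by uniqueness $\xi$ stays in $N$. Define
\[
\Phi^t(x,w)=\big(\xi_{x,w}(t),\ w(t+\cdot)-w(t)\big).
\]
Uniqueness also gives $\Phi^{s+t}=\Phi^s\Phi^t$.

To check continuity, suppose $(x_i,w_i)\to(x,w)$. The solutions $\xi_i$ are $1$-Lipschitz, so every subsequence has a locally uniformly convergent subsequence. The derivatives $w_i'$ converge weak-$*$ to $w'$ in $L^\infty$, so any such limit solves \eqref{eq:ode}. Hence $\xi_i\to\xi_{x,w}$ locally uniformly, and $\Phi$ is a continuous flow.

\paragraph{Width controls families of loops.}
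Call a map $F\colon P\to\Omega K$ \emph{$k$-short} if it is homotopic to a map that factors through $\beta\colon Z_k^*\to\Omega K$.

\begin{lemma}\label{lem:short}
If $T>0$ and $\ell_p(\Phi^T)=k$, then every continuous family $F\colon P\to\Omega K$ of $1$-Lipschitz loops $[0,T]\to K$ is $2k$-short.
\end{lemma}

\begin{proof}
For $w\in U$, let $\alpha(w)$ be the path $r\circ\xi_{*,w}|_{[0,T]}$. It runs from $*$ to $p\Phi^T(*,w)$. Restricting a chain from $p\Phi^T$ to $p$ to the subspace $\{*\}\times U$ gives a map $g\colon U\to Z_k$ with $g_0(w)=p\Phi^T(*,w)$ and $g_k(w)=*$. Concatenation therefore defines a map
\[
\lambda\colon U\to\Omega K,\qquad \lambda(w)=\alpha(w)\cdot\beta(g(w)).
\]
Since $U$ is convex and $\alpha(0)$ is constant, $\lambda$ is homotopic to the constant map with value $\beta(g(0))$.

For $y\in P$, let $w_y\in U$ be the path $F(y)-*$, extended by zero outside $[0,T]$. Because $\chi=1$ on $K$, we have $\alpha(w_y)=F(y)$. In particular $g(w_y)\in Z_k^*$. Thus the family $y\mapsto F(y)\cdot\beta(g(w_y))$ is homotopic to the constant family $\beta(g(0))$. Multiplying on the right by the reversed loops, we find that $F$ is homotopic to
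\[
y\mapsto \beta(g(0))\cdot\overline{\beta(g(w_y))}.
\]
This family factors through $Z_{2k}^*$.
\end{proof}

\paragraph{Families that cannot be shortened.}
We use a theorem of Serre \cite[Chapter IV]{Serre}: if $L$ is a simply connected finite complex with nonzero reduced homology over a field $\F$, then $H_j(\Omega L;\F)\neq0$ for infinitely many $j$.

\begin{lemma}\label{lem:long}
There is a constant $C$ such that, for infinitely many integers $j\geq 1$, some family of $1$-Lipschitz loops $[0,Cj]\to K$ is not $k$-short for any $k<j/C$.
\end{lemma}

\begin{proof}
Suppose first that $\pi_1(K)$ is infinite. There are finitely many edge loops of each length. So, for infinitely many $j$, some element of $\pi_1(K)$ has a shortest representing edge loop with exactly $j$ edges. This loop has a $1$-Lipschitz parametrization on $[0,2j]$. If it is $k$-short, it is homotopic to $\beta(z)$ for some $z\in Z_k^*$. Moving each coordinate of $z$ linearly to a vertex of its carrier gives a homotopic edge loop with at most $k$ edges. Hence $k\geq j$.

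Now suppose that $\pi_1(K)$ is finite, so that the universal cover $\widetilde K$ is a finite complex. It is not contractible. Otherwise $\widetilde K$ would have Euler characteristic $1$, which is divisible by $|\pi_1(K)|$, and so $K=\widetilde K$ would be contractible. By the Hurewicz and Whitehead theorems, $\widetilde K$ has nonzero reduced homology over some field $\F$.

By Serre's theorem, for infinitely many $j$ there is a nonzero class in $H_j(\Omega\widetilde K;\F)$. It lies in the image of $H_j(P;\F)$ for some map $P\to\Omega\widetilde K$ from a finite $j$-dimensional complex. Apply Lemma \ref{lem:gromov}(1) to $\widetilde K$ and project to $K$. The covering map is simplicial, hence Lipschitz, and it identifies $\Omega\widetilde K$ with a path component of $\Omega K$. We obtain a family $P\to\Omega K$ of $1$-Lipschitz loops on $[0,Cj]$ that is nonzero on $H_j(\,\cdot\,;\F)$, where $C$ does not depend on $j$. If this family is $k$-short, then $H_j(Z_k^*;\F)\neq0$, and so $j\leq k\dim K$. It remains only to enlarge $C$ so that $C\geq\dim K$.
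\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:flow}]
By Lemmas \ref{lem:short} and \ref{lem:long}, there are arbitrarily large times $T=Cj$ with $\ell_p(\Phi^T)\geq j/(2C)=cT$, where $c=1/(2C^2)$. Fix $t>0$. The set $\{\Phi^s:0\leq s\leq t\}$ is compact, so $\ell_p$ is bounded on it by some $B$. Subadditivity gives
\[
cT\leq\ell_p(\Phi^T)\leq (T/t)\,\ell_p(\Phi^t)+B.
\]
Dividing by $T$ and letting $T\to\infty$ yields $\ell_p(\Phi^t)\geq ct$. The case $t<0$ follows by symmetry.
\end{proof}

\section{Local coarse boundedness}\label{sec:local}

This section follows the argument of Mann and Rosendal \cite{MR} for finite-dimensional manifolds. In place of the Edwards--Kirby theorem we use the deformation principle for open embeddings of $Q$-manifolds, in the following form.

\begin{theorem}[Fathi--Visetti \cite{FV}]\label{thm:FV}
The group $\Homeo(X)$ is locally contractible. Moreover, let $A,B,B'\subset X$ be closed sets with $B\subset\operatorname{int}B'$, let $O$ be an open set containing $A$, and let $W$ be an identity neighborhood in $\Homeo(X)$. Then every $f$ that is sufficiently close to the identity and fixes $B'$ pointwise can be written as $f=f'g$, where $f'\in W$ fixes $A\cup B$ pointwise and $g$ is supported in $O$.
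\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Keller's theorem, $Q$ is homogeneous and is homeomorphic to the cone over $Q$. So each point of $X$ is the apex of an open neighborhood homeomorphic to an open cone $(Q\times[0,2))/(Q\times\{0\})$. Cover $X$ by finitely many sets $O_1,\dots,O_m$, each of which is the image of $Q\times[0,1)$ in such a cone.

Choose closed sets $A_i^j\subset O_i$, for $1\leq i\leq j\leq m$, such that $A_i^{j+1}\subset\operatorname{int}A_i^j$ and the sets $A_i^m$ cover $X$. Apply Theorem \ref{thm:FV} successively for $j=1,\dots,m$, with
\[
A=A_j^j,\qquad B=\bigcup_{i<j}A_i^j,\qquad B'=\bigcup_{i<j}A_i^{j-1},\qquad O=O_j,
\]
choosing the identity neighborhoods in reverse order. After the last step, the remaining homeomorphism fixes all of $X$. Thus there is an identity neighborhood $V$ such that each $f\in V$ is a product $g_m\cdots g_1$ with $g_j$ supported in $O_j$. By local contractibility, $\Homeo_0(X)$ is open, so we may take $V$ to be open, symmetric and contained in $\Homeo_0(X)$.

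Let $V'$ be any identity neighborhood. Choose $\delta>0$ so that $V'$ contains every homeomorphism moving all points by less than $\delta$. Pushing radially toward the apex of the $j$th cone gives $c_j\in\Homeo_0(X)$ such that $c_j(O_j)$ has diameter less than $\delta$. Then $c_jg_jc_j^{-1}\in V'$ for every $g_j$ supported in $O_j$. Hence $V\subset(FV')^{2m}$, where $F=\{c_1^{\pm1},\dots,c_m^{\pm1}\}$.

By Theorem \ref{thm:ros}(1), $V$ is CB in both $\Homeo_0(X)$ and $\Homeo(X)$. It generates $\Homeo_0(X)$ because this group is connected.
\end{proof}

\section{Classification and universality}\label{sec:class}

\begin{proof}[Proof of Theorem \ref{thm:class}]
If $X\cong Q$, then $\Homeo_0(X)=\Homeo(X)$, and this group is CB by \cite{Ros09}. If $X\not\cong Q$, then $\Homeo_0(X)$ is not CB, by Theorem \ref{thm:flow} and Lemma \ref{lem:length}.

It remains to show that if $H=\Homeo(X)$ is CB, then so is $H_0=\Homeo_0(X)$. Applying Theorem \ref{thm:ros}(1) to the open normal subgroup $H_0$ shows that it has finite index. Let $R$ be a transversal containing the identity. Given an identity neighborhood $V\subset H_0$, put $V'=\bigcap_{t\in R}t^{-1}Vt$ and write $H=(FV')^k$ with $F$ finite. For $g=f_1v_1\cdots f_kv_k\in H_0$, let $t_i\in R$ represent the coset of $f_1\cdots f_i$, so that $t_0=t_k=\id$. Then
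\[
g=\prod_{i=1}^k\,(t_{i-1}f_it_i^{-1})(t_iv_it_i^{-1})\in(F'V)^k,
\]
where $F'=H_0\cap RFR^{-1}$ is finite. So $H_0$ is CB.
\end{proof}

For universality we use an action on a compact convex set of functions, as Uspenskij does in \cite{Usp}, and twist it by the flow $\Phi$. The idea of running a flow for a time that depends on an extra coordinate appears in \cite{MR}.

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Let $d$ be a metric on $G$ as in Theorem \ref{thm:ros}(2), chosen as in (3) if $G$ is CB generated. Let $Y$ be the set of $1$-Lipschitz functions $y\colon(G,d)\to\R$ with $y(1)=0$, with the topology of pointwise convergence. It is compact and convex, and it embeds affinely in $\ell^2$ because $G$ is separable. The formulas
\[
(gy)(h)=y(g^{-1}h)-y(g^{-1}),\qquad b(g,y)=y(g^{-1})
\]
define a continuous action of $G$ on $Y$ and a continuous function $b$ that satisfies $b(gh,y)=b(g,hy)+b(h,y)$.

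By Keller's theorem $Y\times Q\cong Q$, so $X'=X\times Y\times Q$ is homeomorphic to $X$. With $p$ and $\Phi$ as in Theorem \ref{thm:flow}, set
\[
\psi(g)(x,y,q)=\big(\Phi^{b(g,y)}(x),\ gy,\ q\big).
\]
The identity for $b$ makes $\psi\colon G\to\Homeo(X')$ a continuous homomorphism. Scaling $b$ to zero gives an isotopy from $\psi(g)$ to the product of $\id_X$ with a homeomorphism of $Y\times Q$. Since $\Homeo(Q)$ is path connected, $\psi$ takes values in $\Homeo_0(X')$.

Let $p'(x,y,q)=p(x)$, and let $y_0=d(1,\cdot)\in Y$. Then $b(g,y_0)=d(g,1)$. Restricting to a slice $X\times\{y_0\}\times\{q\}$ gives
\begin{equation}\label{eq:lower}
\ell_{p'}(\psi(g))\geq\ell_p\big(\Phi^{d(g,1)}\big)\geq c\,d(g,1).
\end{equation}

Suppose that $\psi(g_i)\to\id$, and put $t_i=d(g_i,1)$. On the same slice we see that $\Phi^{t_i}\to\id$. So $\ell_p(\Phi^{t_i})\leq 2$ for large $i$, and the sequence $(t_i)$ is bounded. Any accumulation point $t$ satisfies $\Phi^t=\id$, and hence $t=0$ by Theorem \ref{thm:flow}. Thus $g_i\to1$. It follows that $\psi$ is an embedding of topological groups. Its image is Polish, and therefore closed.

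Continuous homomorphisms send CB sets to CB sets. Conversely, if $\psi(A)$ is CB, then $A$ is $d$-bounded by \eqref{eq:lower} and Lemma \ref{lem:length}, so $A$ is CB. Hence $\psi$ is a coarse embedding.

Finally, suppose that $G$ is generated by a symmetric CB identity neighborhood $W$, and let $V$ be a symmetric open CB identity neighborhood in $\Homeo_0(X')$. Word length $|\cdot|_V$ is bounded on the CB set $\psi(W)$, so $|\psi(g)|_V$ is at most a constant multiple of $|g|_W$. Since $\ell_{p'}$ is subadditive and bounded on $V$, inequality \eqref{eq:lower} shows that $|\psi(g)|_V$ is at least a positive multiple of $d(g,1)$. So $\psi$ is a quasi-isometric embedding.
\end{proof}

\section{Width and mean dimension}\label{sec:mdim}

For a finite open cover $\mathcal U$ of $X$, let $\mathcal D(\mathcal U)$ be the least dimension of the nerve of a finite open refinement of $\mathcal U$. The \emph{mean dimension} of $f$ is
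\[
\mdim(f)=\sup_{\mathcal U}\ \lim_{k\to\infty}\frac1k\,\mathcal D\Big(\bigvee_{j=0}^{k-1}f^{-j}\mathcal U\Big).
\]
It vanishes whenever $f$ has finite topological entropy \cite{LW}.

\begin{proof}[Proof of Theorem \ref{thm:mdim}]
The limit exists by subadditivity. Choose a chain $(u_0,\dots,u_m)\colon X\to Z_m$ with $u_0=p$ and $u_m=pf$. Choose $\mathcal U$ so that each $u_i$ maps each member of $\mathcal U$ to a set of diameter less than $\eta$. For $k\geq1$, the maps
\[
H_{jm+i}=u_if^j\qquad(0\leq j<k,\ 0\leq i\leq m)
\]
form a chain $X\to Z_{km}$ from $p$ to $pf^k$.

Let $\mathcal V$ be a finite open refinement of $\bigvee_{j<k}f^{-j}\mathcal U$, by nonempty sets, whose nerve $P$ has the least possible dimension $d_k$. Let $\kappa\colon X\to P$ be given by a subordinate partition of unity. Choose a point $x_E$ in each $E\in\mathcal V$. For $y\in P$ with barycentric coordinates $(y_E)$, put
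\[
g_a(y)=\sum_{E\in\mathcal V}y_E\,\rho\big(H_a(x_E)\big),\qquad 0\leq a\leq km.
\]

Each $H_a$ maps each $E$ to a set of diameter less than $\eta$. So if $x$ belongs to every $E$ with $y_E>0$, then $g_a(y)$ lies in the carrier of $H_a(x)$ for all $a$, by \eqref{eq:rho}. Such an $x$ exists for every $y\in P$, and therefore $g=(g_0,\dots,g_{km})$ maps $P$ to $Z_{km}$. Taking $y=\kappa(x)$ shows that $D(H_a,g_a\kappa)\leq1$. Now Lemma \ref{lem:gromov}(2) gives
\[
\ell_p(f^k)\leq 2+D(g_0,g_{km})\leq 2+C(d_k+1).
\]
Divide by $k$ and let $k\to\infty$.
\end{proof}

We have bounded word length from below by width, but we have no bound in the other direction. In particular, our results do not identify the quasi-isometry type of $\Homeo_0(X)$, although they show that the groups of any two non-contractible compact connected $Q$-manifolds embed quasi-isometrically in one another.

\begin{problem}
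Let $X=K\times Q$ be simply connected and let $p$ be the projection to $K$. Is word length on $\Homeo_0(X)$ bounded by a linear function of $\ell_p$?
\end{problem}

By Theorem \ref{thm:mdim}, a positive answer would imply that the iterates of every element of zero mean dimension have sublinear word length.

\end{document}
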